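\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reff}{\rho_{\rm eff}}

\begin{document}

\title{R\'enyi Entropy Dynamics under Strong Dephasing for All Times and System Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under strong dissipation $\gamma$, the second R\'enyi entropy is expected to grow on two time scales, $1/\gamma$ and $\gamma/J^2$, where $J$ is the hopping strength. This has been explained by narrow segments in the Lindblad spectrum. For interacting hard-core bosons with dephasing on any lattice of bounded degree, we prove that the segments are narrow only when $\gamma\gg J\sqrt N$, with $N$ the number of sites, and that the two-scale law holds without this condition. Every R\'enyi entropy per site, including the von Neumann entropy, equals that of pure dephasing combined with random exchanges of neighboring sites, up to a power of $J/\gamma$. The error is independent of the system size, the time and the initial state. This determines both scaling functions and the plateau between them in the thermodynamic limit. The result follows from a two-sided multiplicative bound on the whole density matrix, which we derive from a monotone trace functional.
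\end{abstract}

\maketitle

A strongly coupled environment acts on a quantum system in two opposite ways. It destroys coherence quickly, and it slows down transitions through the quantum Zeno effect \cite{Misra}. Zhou, Mao and Zhai \cite{ZMZ} found both effects in the second R\'enyi entropy, which is a function of $\gamma t$ at early times and of $J^2t/\gamma$ at late times. They traced this to a Lindblad spectrum made of segments with spacing of order $\gamma$ and width of order $J^2/\gamma$. Their evidence is second-order perturbation theory together with numerics on six and eight sites. Whether the law survives in a large system is a separate question, because the perturbation is extensive.

Several approaches bear on this question. Perturbation theory gives the full spectrum near the Zeno limit \cite{Popkov}, and it reduces dephased spin chains to the symmetric exclusion process \cite{Cai,Bernard}. The closing of the gaps between segments has been studied numerically and by Bethe ansatz \cite{Haga}, and the late-time dynamics of the free-fermion chain has been analyzed in detail \cite{Essler}. On the rigorous side, the error bounds of Ref.~\cite{Gong} grow with time, and Ref.~\cite{CHL} treats boundary dissipation in a system of fixed size. The eternal adiabatic theorem \cite{Burgarth} is uniform in time, but it needs $\gamma$ to exceed the norm of the whole perturbation, which is of order $NJ$. The stability theorem of Ref.~\cite{Cubitt} is uniform in size, but it needs rapid mixing, which diffusion rules out. To our knowledge, none of the existing bounds controls a R\'enyi entropy density at a fixed ratio $J/\gamma$ as $N\to\infty$.

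In this letter we give such a bound, valid for all times, all initial states and all R\'enyi orders. We consider the Lindblad equation
\begin{equation}
\dot\rho=\cL\rho=-i[H,\rho]+\gamma\sum_i\left(2n_i\rho n_i-\{n_i^2,\rho\}\right).
\end{equation}
As in Refs.~\cite{ZMZ,Zwolak}, we regard operators as vectors in a doubled space with inner product $\Tr Y^\dag Y'$. Norms and adjoints of maps refer to this space. The norm of an operator is its largest singular value.

\textit{Purity and the Lindblad Modes.} The R\'enyi entropies are $S^{(\alpha)}[\rho]=(1-\alpha)^{-1}\log\Tr\rho^\alpha$, with the usual limits at $\alpha=1$ and $\alpha=\infty$. If $\rho(0)=\sum_lc_l\Psi_l$ with $\cL\Psi_l=-\lambda_l\Psi_l$, then
\begin{equation}
e^{-S^{(2)}}=\sum_{l,l'}c_l^*c_{l'}\,\Tr(\Psi_l^\dag\Psi_{l'})\,e^{-(\lambda_l^*+\lambda_{l'})t}. \label{modes}
\end{equation}
Reference~\cite{ZMZ} keeps the terms with $l=l'$. The others do not vanish in general, since $\cL$ is not normal. They are also hard to neglect: an extensive entropy means that Eq.~(\ref{modes}) is exponentially small in $N$, so a small additive error can exceed it. We therefore compare density matrices multiplicatively.

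\textit{Model.} Take hard-core bosons on a simple graph with $N$ sites, each with at most $z$ neighbors, and
\begin{equation}
H=\sum_{e=\langle ij\rangle}h_e,\qquad h_e=-(J_eb_i^\dag b_j+\text{h.c.})+v_e(n_i,n_j).
\end{equation}
We fix $r\ge1$ and assume that $\|v_e\|\le rJ$, and that on each bond either $J_e=0$ or $J/r\le|J_e|\le J$. This includes the hard-core model of Ref.~\cite{ZMZ} in any dimension, with disorder, fluxes and finite-range density interactions. We write $\eps=J/\gamma$. The positive constants $C$, $c$ and $\eps_0$ depend only on $z$ and $r$, and $C$ and $c$ may change from line to line.

Let $\cZ_i$ be conjugation by $(-1)^{n_i}$, and let $\cS_e$ be conjugation by the swap of the two sites of $e$. Define
\begin{equation}
D=\frac12\sum_i(1-\cZ_i),\qquad K=\sum_e\frac{|J_e|^2}{\gamma}(1-\cS_e),\qquad \cL_0=-\gamma D-K .
\end{equation}
Then $\cL=-i[H,\cdot\,]-\gamma D$. On Fock states, $D$ multiplies $|x\rangle\langle y|$ by the number of sites where $x$ and $y$ differ, which we call mismatches. Let $\cP$ project onto diagonal operators. On these, $-K$ generates the symmetric exclusion process. The maps $D$ and $K$ are self-adjoint and commute. Our reference evolution is
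\begin{equation}
\reff(t)=e^{t\cL_0}\rho(0)=e^{-\gamma tD}e^{-tK}\rho(0).
\end{equation}

We also need the channel $\cN$ that replaces each site independently by the maximally mixed state with probability $\eta=\eps^{1/11}$, and its power $\cM=\cN^{2z+2}$. They serve only to compare states and are not part of the dynamics. Both commute with every $\cZ_i$ and $\cS_e$.

\textit{The Two-Scale Law.} Our main result is the following.

\textbf{Theorem 1.} For every $N$, every initial state, every $t\ge0$ and every $\alpha\in(0,\infty]$,
\begin{equation}
\left|S^{(\alpha)}[\rho(t)]-S^{(\alpha)}[\reff(t)]\right|\le C_\alpha N\,\eps^{\min(\alpha,1)/12}, \label{main}
\end{equation}
where $C_\alpha$ depends only on $\alpha$, $z$ and $r$. Moreover, for $\eps\le\eps_0$,
\begin{equation}
e^{-CN\eps^{1/4}}\,\cM\reff(t)\ \le\ \cM\rho(t)\ \le\ e^{CN\eps^{1/4}}\,\cM\reff(t). \label{sandwich}
\end{equation}

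The eigenmodes of $\cL_0$ can be chosen orthogonal. Thus the diagonal mode sum of Ref.~\cite{ZMZ} gives the entropy density correctly in the Zeno limit, once it is written for $\cL_0$. The two scaling functions also follow. Let $p_t$ be the distribution of the exclusion process started from the populations of $\rho(0)$. Then
\begin{align}
S^{(2)}[\rho(t)]&=-\log\sum_{x,y}|\rho_{xy}(0)|^2e^{-2\gamma t|x-y|}+O\!\left(N\eps^{1/12}+NJ^2t/\gamma\right), \label{early}\\
S^{(2)}[\rho(t)]&=-\log\sum_xp_t(x)^2+O\!\left(N\eps^{1/12}+Ne^{-\gamma t}\right)\qquad(\gamma t\ge1), \label{late}
\end{align}
where $|x-y|$ counts mismatches. For Eq.~(\ref{early}), note that $e^{-tK}$ is a mixture of unitaries in which the identity has weight at least $e^{-Wt}$, with $W=\sum_e|J_e|^2/\gamma$. It therefore changes $S^{(2)}$ by at most $2Wt$. Equation~(\ref{late}) follows from Eq.~(\ref{deph}) below.

The leading term of Eq.~(\ref{early}) depends on time only through $\gamma t$, and that of Eq.~(\ref{late}) only through $J^2t/\gamma$. For $1/\gamma\ll t\ll\gamma/J^2$ they meet on a plateau at the participation entropy $-\log\sum_x\rho_{xx}(0)^2$. Equation~(\ref{late}) has no upper limit on $t$. In particular, it covers the melting of a domain wall across a system of length $L$, which takes a time of order $L^2\gamma/J^2$.

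Since all entropies lie in $[0,N\log2]$, Eq.~(\ref{main}) is trivial for $\eps>\eps_0$. From now on $\eps\le\eps_0$, and in all proofs we set $\gamma=1$.

\textit{Local Structure of the Generator.} Write
\begin{equation}
\cE=-\cL_0=\sum_gw_g(1-g),
\end{equation}
where $g$ runs over the maps $\cZ_i$, with $w_g=1/2$, and the maps $\cS_e$ with $J_e\neq0$, with $w_g=|J_e|^2\ge\eps^2/r^2$. Each $g$ is a self-adjoint involution. We use a Schrieffer-Wolff transformation \cite{Kessler,Bravyi} in the form of a circuit of fixed depth. Its useful feature is that the remainder carries a factor $1-g$ on both sides.

\textbf{Lemma 1.} Let $\ell=2z$. There is a map $V=V_1\cdots V_\ell$ such that $V\cL V^{-1}=\cL_0+\delta$, with
\begin{equation}
\delta=\sum_{n\ge1}\sum_X\sum_{g,g'\text{ in }X}\sqrt{w_gw_{g'}}\,(1-g)\,m^{n,X}_{gg'}\,(1-g'),\qquad
\|m^{n,X}_{gg'}\|\le C^n\eps^{\max(1,n-2)} . \label{form}
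\end{equation}
Here $X$ runs over connected sets of at most $\min(n+1,C)$ sites, and $m^{n,X}_{gg'}$ acts on $X$ and preserves Hermiticity. Each $V_j$ is a product of maps $1+O(\eps)$ on disjoint bonds that preserve trace and Hermiticity.

\textit{Proof.} Let $a_e=-i[h_e/J,\cdot\,]$. A hop changes the number of mismatches by $0$ or $\pm2$, so $a_e=a_e^0+a_e^++a_e^-$ with $[D,a_e^0]=0$ and $[D,a_e^\pm]=\pm2a_e^\pm$. Put $s_e=(a_e^--a_e^+)/2$, so that $[D,s_e]=-a_e^+-a_e^-$. Divide the bonds into $\ell$ classes of disjoint bonds, and let $V_j$ be the product of $e^{\eps s_e}$ over class $j$.

Expand $V\cL V^{-1}$ in nested commutators. A term of order $\eps^n$ contains $n$ factors $a_e^k$ whose bonds form a connected set $X$, so $|X|\le n+1$. Because the depth is $\ell$, only boundedly many gates act on each term of $\cL$. Hence $|X|\le C$, and $\delta=\sum_{n,X}\eps^n\delta_{n,X}$ with $\|\delta_{n,X}\|\le C^n$. The first two orders are
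\begin{equation}
\sum_X\delta_{1,X}=\sum_ea_e^0,\qquad
\sum_X\delta_{2,X}=\sum_{e,f}\left[s_e,\,a_f-\theta_{ef}(a_f^++a_f^-)\right]+\eps^{-2}K . \label{orders}
\end{equation}
Here $\theta_{ee}=1/2$. For $e\ne f$, $\theta_{ef}$ is $1$ if $e$ stands to the left of $f$ in $V$, and $0$ otherwise.

Let $P_X$ project onto operators fixed by all $\cZ_i$ in $X$, and $\Pi_X$ onto operators fixed by all $g$ in $X$. We claim that
\begin{equation}
\delta_{n,X}\Pi_X=\Pi_X\delta_{n,X}=0,\qquad \delta_{1,X}P_X=P_X\delta_{1,X}=0,\qquad P_X\delta_{2,X}P_X=0. \label{cancel}
\end{equation}
An operator in the range of $\Pi_X$ commutes with $h_e$ for $e\subset X$, so every $a_e^k$ annihilates it. Taking adjoints gives the same on the other side, which proves the first relation. It also shows that $s_e$ annihilates the trace. The second relation holds because $a_e$ maps an operator without mismatches on $e$ to one with two mismatches on $e$. For the third, a term with $e\neq f$ creates two mismatches on one bond and cannot remove both on the other. The commutator with $e=f$ gives
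\[
\tfrac12P_ea_e^-a_e^+P_e=\tfrac12P_ea_e^2P_e=-|J_e/J|^2(1-\cS_e)P_e ,
\]
which cancels the corresponding term of $\eps^{-2}K$.

Now let $D_X$ and $K_X$ be the sums of $1-\cZ_i$ and of $1-\cS_e$ over the maps $g$ in $X$. With inverses taken on the range, put $t_g=D_X^{-1}$ for $g=\cZ_i$ and $t_g=K_X^{-1}P_X$ for $g=\cS_e$. Their norms are at most $C$, as $|X|\le C$. Since $1-\Pi_X=(1-P_X)+(P_X-\Pi_X)=\sum_g(1-g)t_g=\sum_gt_g(1-g)$, we obtain
\[
\delta_{n,X}=\sum_{g,g'}(1-g)\,t_g\delta_{n,X}t_{g'}\,(1-g').
\]
By Eq.~(\ref{cancel}), a nonzero term has at most $\min(n-1,2)$ swaps among $g,g'$. Extracting $\sqrt{w_gw_{g'}}$ costs a factor $C/\eps$ for each swap, which gives Eq.~(\ref{form}). $\square$

\textit{Segments in a Large System.} Lemma 1 also shows how far the spectral picture extends. Second-order perturbation theory suggests that the width of a segment is extensive. The next theorem proves this with constants independent of $N$.

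\textbf{Theorem 2.} Let $\eps\le\eps_0$, and let $\lambda$ be an eigenvalue of $-\cL$.

(a) $|\lambda-E|\le C\eps E$ for some eigenvalue $E$ of $\gamma D+K$.

(b) $|\operatorname{Re}\lambda-k\gamma|\le CNJ^2/\gamma$ for some integer $k$.

(c) In the half-filled sector, let $d=\binom N{N/2}$ be the number of Fock states. The $d$ smallest decay rates $\operatorname{Re}\lambda$, one of which is zero, have average at least $\frac12(1-C\eps)\min(W,\gamma)$.

When a finite fraction of the bonds carry hopping, $W$ is of order $NJ^2/\gamma$. For $\gamma\gg J\sqrt N$ the segments are then isolated, and the lowest one has width of order $NJ^2/\gamma$. For $\gamma\lesssim J\sqrt N$, the $d$ slowest modes spread over an interval of order $\gamma$ or more. At fixed $J/\gamma$, the separation between width and spacing is therefore lost as $N$ grows, although Theorem 1 continues to hold.

\textit{Proof.} We have $\sum_gw_g\Tr|(1-g)Y|^2=2\Tr Y^\dag\cE Y$. Equation~(\ref{form}) and the Cauchy-Schwarz inequality then give $-V\cL V^{-1}=\cE^{1/2}(1+B)\cE^{1/2}$ with $\|B\|\le C\eps$. Thus $\lambda$ is an eigenvalue of $(1+B)\cE$. Either it is an eigenvalue of $\cE$, or $\|B\cE(\lambda-\cE)^{-1}\|\ge1$. This proves (a).

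By Eq.~(\ref{orders}), $V\cL V^{-1}$ differs from $-D+\eps\sum_ea_e^0$ by at most $CN\eps^2$ in norm. The latter map is normal, since $\sum_ea_e^0$ is anti-self-adjoint and commutes with $D$. The Bauer-Fike theorem gives (b).

For (c), note that $V$ preserves the sector. Bring $-V\cL V^{-1}$ to triangular form in an orthonormal basis, with the slowest modes first. Its self-adjoint part is at least $(1-C\eps)\cE$. By Ky Fan's principle \cite{Bhatia}, the $d$ smallest decay rates sum to at least $1-C\eps$ times the sum of the $d$ lowest eigenvalues of $\cE$. On off-diagonal operators $\cE\ge2$. On diagonal ones $\cE=K$, with eigenvalues $K_j\in[0,2W]$. Their mean is at least $W/2$, because two given sites have different occupations in at least half of the Fock states. The $j$th lowest eigenvalue of $\cE$ is at least $\min(K_j,2)\ge K_j\min(1,1/W)$, and (c) follows. $\square$

\textit{A Monotone Functional.} Bounding $\delta$ by its norm would give an error that grows with time. We avoid this by absorbing $\delta$ into the dissipation of a suitable functional. The use of a weighted norm follows Davies's method for heat kernels \cite{Davies}, and the functional belongs to the family studied by Carlen and Lieb \cite{CarlenLieb}. We derive the estimates that we need.

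Let $R=4/\eta$. Call a positive definite operator $Y$ \emph{regular} if $UYU\le RY$ for every single-site Pauli matrix $U$. Regularity is preserved by every $g$ and by mixtures. The operator $\cN\rho$ is regular for every state $\rho$. Indeed, if $E_i$ is the average over the four Pauli conjugations at the site of $U$, then $U(\cN\rho)U\le4E_i\cN\rho\le(4/\eta)\cN\rho$. The swap is $\frac12\sum_UU\otimes U$, including the identity. So a regular $Y$ satisfies $gY\le4R^2Y$, and $gY\le R^2Y$ if it is also diagonal.

\textbf{Lemma 2.} Let $\tilde\delta$ have the form (\ref{form}), and let $\sigma(\tau)$ be regular density matrices with $\dot\sigma=(\cL_0+\tilde\delta)\sigma$. If $F$ is diagonal and regular with $R^{-N}\le F\le1$, then for all $t\ge0$
\begin{equation}
\left|\log\Tr F\sigma(t)-\log\Tr Fe^{-tK}\sigma(0)\right|\le CN\eps R^8\log R . \label{pair}
\end{equation}

\textit{Proof.} Choose $\kappa=\pm C_1\eps R^8$, with $C_1$ fixed below. For small $\eps_0$ we have $|\kappa|\le1/20$, $|\kappa|R^2\le1$ and $R^{4|\kappa|}\le2$. Define
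\begin{equation}
\Phi(F,\sigma)=\Tr\mu^q,\qquad \mu=F^{\beta/2}\sigma F^{\beta/2},\qquad q=1+\kappa,\qquad\beta=1-4\kappa .
\end{equation}
We let $F$ evolve backward, $F(\tau)=e^{-(t-\tau)K}F$, which preserves the assumptions on $F$. We will show that $\kappa^{-1}d\Phi/d\tau\le0$ for both signs of $\kappa$.

(i) \emph{Derivatives.} Take matrix elements in an eigenbasis of $\mu$, with eigenvalues $\mu_j$, and write $\tilde Y=F^{\beta/2}YF^{\beta/2}$. Let $k(x,y)=(x^\kappa-y^\kappa)/[\kappa(x-y)]$, the mean of $u^{\kappa-1}$ over $u$ between $x$ and $y$. For $x\ge y>0$,
\begin{equation}
k(x,y)\ge x^{\kappa-1},\qquad xy\,k(x,y)\le x^q,\qquad \frac{x^q-y^q}{x-y}\le2x^\kappa . \label{scalar}
\end{equation}
The second inequality uses $u^{\kappa-1}\le x^qu^{-2}$. The Hessian of $\Phi$ in $\sigma$ is $q\kappa$ times the inner product with norm
\begin{equation}
\|Y\|_*^2=\sum_{j,l}|\tilde Y_{jl}|^2k(\mu_j,\mu_l)=\frac{\sin\pi\kappa}{\pi\kappa}\int_0^\infty u^\kappa\,\Tr[Y^\dag G_uYG_u]\,du,\qquad G_u=(\sigma+uF^{-\beta})^{-1}. \label{norm}
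\end{equation}
The integral form has two consequences. First, if a change of $(F,\sigma)$ replaces every $G_u$ by an operator at most $\xi G_u$, then $\|Y\|_*$ grows by at most the factor $\xi$. Second, regularity of $\sigma$ and $F$ gives $UG_uU\le(2R)^{|X|}G_u$ for each Pauli string $U$ on $X$. Any map $m$ on $X$ is a combination of maps $Y\mapsto UYU'$, so for $|X|\le C$
\begin{equation}
\|mY\|_*\le CR^{|X|}\|m\|\,\|Y\|_* . \label{local}
\end{equation}

Next let $F$ move along a straight line $F_s$ of positive diagonal operators, and put $a=F_s^{-1}\partial_sF_s$. Then $\partial_s\mu=\frac\beta2\{a,\mu\}$ and $\partial_sa=-a^2$. It follows that $\partial_s\Phi=q\beta\Tr\mu^qa$ and
\begin{equation}
\frac1\kappa\partial_s^2\Phi=q\beta\Big[-4\Tr\mu^qa^2+\beta\sum_{j,l}|a_{jl}|^2\mu_j\mu_l\,k(\mu_j,\mu_l)\Big]\le-\Tr\mu^qa^2 . \label{FF}
\end{equation}
The equality uses $(x+y)(x^q-y^q)/(x-y)=x^q+y^q+2\kappa xy\,k(x,y)$. The inequality holds because the sum is at most $2\Tr\mu^qa^2$, by Eq.~(\ref{scalar}). Finally, differentiating $\partial_s\Phi$ in $\sigma$ and using Eq.~(\ref{scalar}) with the Cauchy-Schwarz inequality gives
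\begin{equation}
\left|\partial_s\partial_\sigma\Phi[Y]\right|=q\beta\,\Big|\sum_{j,l}a_{lj}\tilde Y_{jl}\frac{\mu_j^q-\mu_l^q}{\mu_j-\mu_l}\Big|\le C\,(\Tr\mu^qa^2)^{1/2}\,\|Y\|_* . \label{mixed}
\end{equation}

(ii) \emph{Dissipation.} Since $\cZ_iF=F$, we have $\dot F=-\sum_gw_g(gF-F)$. Therefore
\begin{equation}
\frac{d\Phi}{d\tau}=\sum_gw_g\left(\partial_\sigma\Phi[g\sigma-\sigma]-\partial_F\Phi[gF-F]\right)+\partial_\sigma\Phi[\tilde\delta\sigma]. \label{dPhi}
\end{equation}
For each $g$, set $F_s=F+s(gF-F)$ and $\sigma_s=\sigma+s(g\sigma-\sigma)$. Define
\[
A_g=\|g\sigma-\sigma\|_*,\qquad B_g^2=\int_0^{1/2}\Tr\mu^qa^2\big|_{(F_s,\sigma)}\,ds ,
\]
where the norm is taken at $(F,\sigma)$. Unitary invariance gives $\Phi(F,g\sigma)=\Phi(gF,\sigma)$. Applying Taylor's formula to both sides, we find
\begin{align}
\frac1\kappa\left(\partial_\sigma\Phi[g\sigma-\sigma]-\partial_F\Phi[gF-F]\right)
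&=\frac1\kappa\int_0^1(1-s)\,\partial_s^2\left[\Phi(F_s,\sigma)-\Phi(F,\sigma_s)\right]ds\nonumber\\
&\le-\tfrac12B_g^2-cR^{-2}A_g^2 . \label{gain}
\end{align}
The term $B_g^2$ comes from Eq.~(\ref{FF}). For the other term, $\sigma_s\le(1+4R^2s)\sigma$, so the squared norm of $g\sigma-\sigma$ at $(F,\sigma_s)$ is at least $(1+4R^2s)^{-2}A_g^2$.

(iii) \emph{Perturbation.} Consider one term $Y=(1-g)m^{n,X}_{gg'}(1-g')\sigma$ of $\tilde\delta\sigma$, without its weight. By Eq.~(\ref{local}),
\[
\|Y\|_*\le C^n\eps^{\max(1,n-2)}R^{n+1}A_{g'} .
\]
We have $gY=-Y$, while $F_{1/2}$ and $\sigma_{1/2}$ are fixed by $g$. Hence $\partial_\sigma\Phi[Y]$ vanishes at $(F_{1/2},\sigma_{1/2})$. Join this point to $(F,\sigma)$ by two straight lines through $(F_{1/2},\sigma)$. Along them $F_s\le R^2F$ and $\sigma_s\ge\sigma/2$, so $G_u$ is at most $4R^2$ times its value at $(F,\sigma)$. We integrate Eq.~(\ref{mixed}) along the line where $F$ varies, and the Hessian along the line where $\sigma$ varies. At $(F,\sigma)$ this gives
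\[
|\partial_\sigma\Phi[Y]|\le C\left(R^2B_g+|\kappa|R^4A_g\right)\|Y\|_*\le CR^2(A_g+B_g)\|Y\|_* .
\]
Each $g$ belongs to boundedly many sets $X$. The sum over $n$ converges since $C\eps R\le1/2$, and its largest term is $n=3$. Thus
\begin{equation}
|\partial_\sigma\Phi[\tilde\delta\sigma]|\le C\eps R^6\sum_gw_g(A_g^2+B_g^2). \label{loss}
\end{equation}

(iv) \emph{Conclusion.} Equations~(\ref{dPhi})--(\ref{loss}) give
\[
\frac1\kappa\frac{d\Phi}{d\tau}\le\Big(-\frac{c}{R^2}+\frac{C}{C_1R^2}\Big)\sum_gw_g(A_g^2+B_g^2),
\]
with $c$ and $C$ independent of $C_1$. This is nonpositive for large $C_1$. So $\Phi$ cannot increase if $\kappa>0$, and cannot decrease if $\kappa<0$.

It remains to compare $\Phi$ with $\Tr F\sigma$. The ratio $\Tr\mu^q/(\Tr\mu)^q$ lies between $2^{\pm N|\kappa|}$. The ratio $\Tr\mu/\Tr F\sigma$ lies between $R^{\pm4N|\kappa|}$, and $R^{-N}\le\Tr F\sigma\le1$. Hence $|\log\Phi-\log\Tr F\sigma|\le CN|\kappa|\log R$. Using this at $\tau=0$ and $\tau=t$, for both signs of $\kappa$, proves Eq.~(\ref{pair}). $\square$

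\textit{From Populations to the Density Matrix.} We now prove Eq.~(\ref{sandwich}). For positive operators, write $Y\approx Y'$ if $e^{-CN\eps^{1/4}}Y'\le Y\le e^{CN\eps^{1/4}}Y'$. Positive maps preserve this relation. We write $\preceq$ for the order of complete positivity.

The Choi matrix of the restriction $\cN_e$ of $\cN$ to a bond is at least $c\eta^2$. So every Hermiticity-preserving map $b$ on that bond satisfies
\begin{equation}
\pm\,\cN_eb\preceq C\eta^{-2}\|b\|\,\cN_e , \label{choi}
\end{equation}
and the same holds for $\cM_e$. Consider
\[
T=\cN^\ell V=\prod_{j=1}^{\ell}\cN\left(\cN^{\ell-j}V_j\,\cN^{j-\ell}\right).
\]
Each bracket is still a product of maps $1+O(\eps)$ on disjoint bonds. By Eq.~(\ref{choi}), $T$ lies between $e^{\pm CN\eps/\eta^2}\cN^\ell$ in the order $\preceq$. Thus $T$ is a quantum channel, and $T\rho\approx\cN^\ell\rho$.

The state $\sigma(t)=\cN T\rho(t)$ is regular. It evolves under $\cL_0+\tilde\delta$, with $\tilde\delta=\cN^{\ell+1}\delta\,\cN^{-\ell-1}$. This map still has the form (\ref{form}), because $\cN$ acts site by site and commutes with every $g$. Apply Lemma 2 to $F=\cN|y\rangle\langle y|$ for each Fock state $y$. Since $\eps R^8\log R\le C\eps^{1/4}$ and $\cM=\cN^{\ell+2}$, we obtain for every state $\rho$
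\begin{equation}
\cP\cM e^{t\cL}\rho\approx\cP\cM e^{-tK}\rho\qquad(t\ge0). \label{pop}
\end{equation}

To include coherences, let $t_1=\log(1/\eps)$. The difference $\cL-\cL_0$ is a sum of bond terms of norm at most $C\eps$. By Eq.~(\ref{choi}), the operator $\Theta(\tau)=e^{(t-\tau)\cL_0}\cM e^{\tau\cL}\rho$ obeys $\pm\dot\Theta\le CN\eps\eta^{-2}\Theta$. Integration gives
\begin{equation}
\cM e^{t\cL}\rho\approx\cM e^{t\cL_0}\rho\qquad(t\le t_1). \label{short}
\end{equation}
Also, $e^{-tD}$ is the product over sites of $\frac12(1+e^{-t})+\frac12(1-e^{-t})\cZ_i$, so
\begin{equation}
(1-e^{-t})^N\,\cP\preceq e^{-tD}\preceq(1+e^{-t})^N\,\cP . \label{deph}
\end{equation}
For $t\le t_1$, Eq.~(\ref{short}) is the claim. For $t>t_1$, put $\rho'=\rho(t-t_1)$. Using Eqs.~(\ref{short}), (\ref{deph}), (\ref{pop}) and (\ref{deph}) in turn,
\begin{equation}
\cM\rho(t)\approx\cM e^{t_1\cL_0}\rho'\approx e^{-t_1K}\cP\cM\rho'\approx\cP\cM e^{-tK}\rho(0)\approx\cM\reff(t). \label{chain}
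\end{equation}
This proves Eq.~(\ref{sandwich}).

\textit{From the Density Matrix to the Entropies.} The channel $\cM$ is a mixture of Pauli conjugations with error probability at most $C\eta$ per site. It cannot lower any R\'enyi entropy, and it raises them by at most
\begin{equation}
C_\alpha N\eta\quad(\alpha>1),\qquad CN\eta\log(1/\eta)\quad(\alpha=1),\qquad C_\alpha N\eta^\alpha\quad(\alpha<1). \label{cost}
\end{equation}
These follow, respectively, from $\cM\rho\ge(1-C\eta)^N\rho$, from the upper bound on the entropy of a mixture, and from Rotfel'd's inequality $\Tr(\sum_jY_j)^\alpha\le\sum_j\Tr Y_j^\alpha$ for $Y_j\ge0$ \cite{Bhatia}.

By Eq.~(\ref{sandwich}), the ordered eigenvalues of $\cM\rho(t)$ and $\cM\reff(t)$ agree within factors $e^{\pm CN\eps^{1/4}}$. For $\alpha\ne1$ their entropies therefore differ by at most $CN\eps^{1/4}\alpha/|\alpha-1|$. Together with Eq.~(\ref{cost}), this proves Eq.~(\ref{main}) for $\alpha\neq1$.

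For $\alpha=1$ we use Lipschitz observables, as in Refs.~\cite{PW,DePalma}. Call a Hermitian $f$ Lipschitz if $\|UfU-f\|\le1$ for every single-site Pauli matrix $U$. This property is preserved by $\cM$, $\cP$, $e^{-tD}$ and $e^{-tK}$. We claim that for such $f$
\begin{equation}
\left|\Tr f\,\cM[\rho(t)-\reff(t)]\right|\le CN\eps^{1/8}. \label{lip}
\end{equation}
It suffices to find additive versions of the three relations used in Eq.~(\ref{chain}).

First, the adjoint of each bond term of $\cL-\cL_0$ annihilates operators that act trivially on the bond, and $f$ is within norm $2$ of such an operator. Differentiating $\Tr f\Theta(\tau)$ shows that Eq.~(\ref{short}) costs at most $CN\eps t_1$.

Second, $\|(1-\cZ_i)e^{-tD}f\|\le e^{-t}$. Integrating in time gives $\|(e^{-tD}-\cP)f\|\le Ne^{-t}$, so Eq.~(\ref{deph}) costs at most $N\eps$ when $t\ge t_1$.

Third, in Eq.~(\ref{pop}) we may take $f$ diagonal, and we use a standard concentration argument \cite{BG}. The exclusion process started from one configuration has a strongly Rayleigh distribution at every time \cite{BBL}. For such a distribution with $k$ particles, every Lipschitz function satisfies $\Pr(|f-\mathbb Ef|>a)\le2e^{-a^2/8k}$ (Theorem 3.1 of Ref.~\cite{PP}). The independent bit flips in $\cM$ satisfy a Gaussian bound of the same kind, by McDiarmid's inequality. Hence, for real $u$,
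\[
e^{-tK}\cM(e^{uf})\le\exp\left(u\,e^{-tK}\cM f+CNu^2\right).
\]
Let $\Lambda=e^{t\cL^\dag}\cM$, which is a unital positive map. Equation~(\ref{pop}) holds for every state, so $\Lambda(e^{uf})\le e^{CN\eps^{1/4}}e^{-tK}\cM(e^{uf})$. The logarithm is operator concave and operator monotone \cite{Bhatia}, and therefore
\[
u\Lambda f\le\log\Lambda(e^{uf})\le u\,e^{-tK}\cM f+CN(\eps^{1/4}+u^2).
\]
Choosing $u=\pm\eps^{1/8}$ gives $\|\Lambda f-e^{-tK}\cM f\|\le CN\eps^{1/8}$. This completes the proof of Eq.~(\ref{lip}).

Now $\omega=\cM\rho(t)$ and $\omega'=\cM\reff(t)$ are regular. By operator monotonicity, $\log\omega/\log R$ and $\log\omega'/\log R$ are Lipschitz. Positivity of the relative entropy gives $S^{(1)}[\omega]-S^{(1)}[\omega']\le\Tr(\omega'-\omega)\log\omega'$, and the same holds with the two states exchanged. So their entropies differ by at most $CN\eps^{1/8}\log R$. With Eq.~(\ref{cost}), Theorem 1 is proved. $\square$

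\textit{Zeno States and the Size of the Error.} If $\rho(0)$ is diagonal, then $\reff(t)=e^{-tK}\rho(0)$. There is no fast stage in the entropy density, and the classical description holds from $t=0$. For a Fock state $x$, the symmetry of $K$ gives
\begin{equation}
S^{(2)}[\rho(t)]=-\log p_{2t}(x)+O(N\eps^{1/12})\qquad\text{for all }t\ge0 .
\end{equation}
The Zeno scaling function of Ref.~\cite{ZMZ} is thus determined by the return probability of the exclusion process.

For general states, the error in Eq.~(\ref{main}) must be proportional to $N$, and its exponent cannot exceed $1$. To see this, take $N/2$ disjoint bonds with $J_e=J$, $v_e=0$ and one boson on each. The Bloch vector of a bond obeys $\dot u_z=-2Ju_y$ and $\dot u_y=2Ju_z-2\gamma u_y$. At fixed $\gamma t$, its squared length differs from that in $\reff$ by
\[
-2\eps\,u_y(0)u_z(0)\,(1-e^{-2\gamma t})^2+O(\eps^2).
\]
For a product of identical bond states with $u_y(0)u_z(0)\ne0$, the error in $S^{(2)}$ is of order $N\eps$.

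\textit{Summary.} For interacting hard-core bosons with strong dephasing, we have proved the two-scale law of entropy growth with an error per site that is uniform in size, time and initial state. The law holds for every R\'enyi order. Its early part is pure dephasing, its plateau is the participation entropy, and its late part is the entropy of the exclusion process. It remains valid in systems with $N\gg\gamma^2/J^2$, where the Lindblad spectrum no longer consists of narrow segments. The second R\'enyi entropy in these formulas is the quantity measured by interfering two copies of a lattice gas \cite{Islam}.

The result has three limits. We have not optimized the exponents or evaluated the constants, so the bound is asymptotic in $J/\gamma$. The error is extensive, so it does not resolve subextensive entropies or the final approach to saturation. Finally, the proof uses a finite on-site dimension and the fact that depolarizing noise commutes with exclusion dynamics. It therefore does not cover the soft-core Bose-Hubbard model, which Ref.~\cite{ZMZ} also considered.

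\end{document}
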